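\documentclass[12pt]{amsart}
\usepackage{a4}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ab}[1]{{\mathbf{#1}}}
\newcommand{\ob}[1]{{\mathbb{#1}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Pol}{\mathsf{Pol}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\epsi}{\varepsilon}
\newcommand{\Int}[2]{I[{#1},{#2}]}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cb}{cb}
\DeclareMathOperator{\dep}{dp}
\DeclareMathOperator{\wt}{wt}

\title{Height and growth of sets of commutator sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{06B10 (06A07, 08A40)}
\keywords{lattices, higher commutators, well partial orders,
Cantor--Bendixson rank}

\begin{document}
\begin{abstract}
Aichinger and Mudrinski proved that a finite modular lattice carries
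infinitely many sequences of operations with the formal properties of
higher commutators if and only if it splits strongly. We remove the
assumption of modularity and refine the dichotomy into a hierarchy: on
every finite lattice, these sequences form an ordered set of height at
least $\omega^d$ and less than $\omega^{d+1}$, where $d$ is the largest
length of a chain above a strong splitting pair. We obtain corresponding
bounds for the Cantor--Bendixson rank, and we estimate the number of
initial segments of length $n$. For distributive lattices, the estimates
have the same order, and every such sequence that starts with the
identity comes from a finite algebra.
\end{abstract}
\maketitle

\section{Introduction}
The shape of the congruence lattice of an algebra with a Mal'cev term
restricts its higher commutators. If this lattice is the diamond, then
all commutators with at least two arguments vanish. If it is a chain with
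$m \ge 3$ elements, then there are countably infinitely many
possibilities, so cardinality does not distinguish between such chains.
We will measure the set of possibilities more finely. For example, for
$m \ge 4$, the first $n$ commutator operations of a finite Mal'cev
algebra whose congruences form an $m$-element chain can be chosen in
$2^{\Theta(n^{m-3})}$ ways.

Higher commutators were introduced by Bulatov \cite{Bu} in order to
distinguish polynomially inequivalent algebras. The \emph{commutator
sequence} of an algebra $\ab{A}$ is the sequence $(f_n)_{n \in \N}$ of
operations on $\Con(\ab{A})$ given by
$f_n(\alpha_1,\ldots,\alpha_n) = [\alpha_1,\ldots,\alpha_n]_{\ab{A}}$.
In the presence of a Mal'cev term, it has the following properties for
all $k \le n$ \cite{Bu,AM10}.
\begin{itemize}
\item (HC1) $f_n(\alpha_1,\ldots,\alpha_n) \le \alpha_k$.
\item (HC2) $f_n$ preserves the order.
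\item (HC3) $f_{n+1}(\alpha_1,\ldots,\alpha_{n+1}) \le
      f_n(\alpha_2,\ldots,\alpha_{n+1})$.
\item (HC4) $f_n$ is invariant under permutations of its arguments.
\item (HC7) $f_n$ preserves joins in each argument.
\item (HC8) $f_k(\alpha_1,\ldots,\alpha_{k-1},
      f_{n-k+1}(\alpha_k,\ldots,\alpha_n)) \le
      f_n(\alpha_1,\ldots,\alpha_n)$.
\end{itemize}
Following \cite{AM13}, a sequence of operations
$f_n : \ob{L}^n \to \ob{L}$ on a lattice $\ob{L}$ with these properties
is called \emph{admissible}.

Aichinger and Mudrinski showed that a finite lattice has at most
countably many admissible sequences, and that a finite \emph{modular}
lattice has infinitely many exactly when it splits strongly, that is,
when it is the union of two intersecting proper subintervals
\cite[Theorems~2.1 and~2.2]{AM13}. It was later proved that the admissible
sequences form a complete lattice \cite{Mu}, that each of them has a
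finite representation \cite{AM22}, and that a related splitting condition
decides which lattices force supernilpotency \cite{Ai18}. On the side of
algebras, Aichinger and Horv\'ath \cite{AH} proved that a nilpotent
Mal'cev algebra of prime power order and finite type has infinitely many
polynomially inequivalent congruence preserving expansions if and only if
its congruence lattice splits strongly. The counting results among these
separate the finite from the infinite case. We are concerned with the
following question:
\begin{quote}
For an arbitrary finite lattice $\ob{L}$, how large is the set of
admissible sequences, and which invariants of $\ob{L}$ govern its size?
\end{quote}
Our answer is modelled on commutative algebra, where the Krull dimension
gives the leading exponent of the ordinal length of a noetherian module
\cite{Gu}, and where Cornulier \cite{Co} computed Cantor--Bendixson ranks
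from this length. In our setting, the elements of $\ob{L}$ take the place
of the prime ideals.

\section{The size of the set of admissible sequences}
Let $\ob{L}$ be a finite lattice. A \emph{strong splitting pair} is a
pair $(\delta,\epsi)$ with $0 < \epsi \le \delta < 1$ and
$\ob{L} = \Int{0}{\delta} \cup \Int{\epsi}{1}$. Thus $\ob{L}$ splits
strongly if and only if it has such a pair. We call
$\gamma_0 < \gamma_1 < \cdots < \gamma_k = 1$ a \emph{splitting chain} if
$(\gamma_0,\epsi)$ is a strong splitting pair for some $\epsi$. A
\emph{cover} of this chain is an element $\pi$ with
$\gamma_{i-1} \prec \pi \le \gamma_i$ for some $i$. Taking maxima over
all splitting chains, we define
\begin{itemize}
\item $d(\ob{L})$ as the largest length $k$,
\item $s(\ob{L})$ as the largest number of covers,
\item $r(\ob{L})$ as the largest number of join irreducible elements of
      $\ob{L}$ that are not below $\gamma_0$.
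\end{itemize}
If $\ob{L}$ does not split strongly, then all three numbers are $0$.

Let $S$ be the set of admissible sequences on $\ob{L}$. We write
$\sqsubseteq$ for the pointwise order on $S$. It satisfies the descending
chain condition (Theorem~\ref{thm:wpo}). In an ordered set $P$ with this
condition, the \emph{rank} of $x$ is
$\rk(x) := \sup\{\rk(y)+1 \mid y < x\}$, and the \emph{height} of $P$ is
the ordinal $\hgt(P) := \sup\{\rk(x)+1 \mid x \in P\}$.

With the topology of pointwise convergence, $S$ is a countable compact
space. Let $S^{(0)} := S$, let $S^{(\eta+1)}$ be the set of non-isolated
points of $S^{(\eta)}$, and take intersections at limit ordinals. The
\emph{Cantor--Bendixson rank} $\cb(S)$ is the largest ordinal $\eta$ with
$S^{(\eta)} \neq \emptyset$.

\begin{thm} \label{thm:main}
Let $\ob{L}$ be a finite lattice, and let $d := d(\ob{L})$.
\begin{enumerate}
\item \label{it:card} $S$ is finite if $\ob{L}$ does not split strongly,
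and countably infinite if it does.
\item \label{it:height} $S$ contains a chain of order type $\omega^d$,
and $\omega^d \le \hgt(S) < \omega^{d+1}$.
\item \label{it:cb} If $d \ge 1$, then
$\omega^{d-1} \le \cb(S) < \omega^d$.
\end{enumerate}
\end{thm}
For modular $\ob{L}$, item~\eqref{it:card} is the main theorem of
\cite{AM13}. The proof given there decomposes $\ob{L}$ into a direct
product, which is already impossible for the pentagon, a lattice with
$d = 0$. The other two items show that the order of $S$ and its topology
each determine $d(\ob{L})$.

Next, let $\nu_n(\ob{L})$ be the number of tuples $(f_1,\ldots,f_n)$ that
extend to an admissible sequence. We set $g_1(n) := \log n$, and
$g_t(n) := n^{t-1}$ for $t \ge 2$.

\begin{thm} \label{thm:growth}
Let $\ob{L}$ be a finite lattice that splits strongly. Then there are
$c_1, c_2 > 0$ such that for all sufficiently large $n$,
\[
 c_1\, g_{s(\ob{L})}(n) \le \log \nu_n(\ob{L}) \le c_2\, g_{r(\ob{L})}(n).
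\]
If $\ob{L}$ is distributive, then $s(\ob{L}) = r(\ob{L}) = d(\ob{L})$.
\end{thm}
The two bounds also agree for some lattices that are not distributive.
For instance, adding a new least element to the lattice $\ob{M}_t$ of
length two with $t \ge 3$ atoms gives a lattice with $d = 2$ and
$s = r = t$. We do not determine the order of $\log \nu_n(\ob{L})$ when
$s(\ob{L}) < r(\ob{L})$. Both theorems will be proved in
Section~\ref{sec:seq}.

The next two results show that these sizes are attained by algebras. An
expansion of $\ab{A}$ is \emph{congruence preserving} if it has the same
congruences as $\ab{A}$; we allow it to have infinitely many operations.
An algebra is \emph{supernilpotent} if $[1,\ldots,1] = 0$ for some number
of arguments.

\begin{thm} \label{thm:distr}
Every finite distributive lattice $\ob{L}$ is, up to isomorphism, the
congruence lattice of a finite module $\ab{M}$ with the following
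property: the commutator sequences of the congruence preserving
expansions of $\ab{M}$ are exactly the admissible sequences on $\ob{L}$
with $f_1 = \id$.
\end{thm}
All sequences that we construct for the lower bounds satisfy
$f_1 = \id$. For distributive $\ob{L}$, Theorems~\ref{thm:main}
and~\ref{thm:growth} therefore remain true for the set of commutator
sequences of finite Mal'cev algebras with congruence lattice $\ob{L}$.

\begin{thm} \label{thm:snp}
Let $\ab{A}$ be a finite supernilpotent algebra of finite type with a
Mal'cev term, and let $d := d(\Con(\ab{A}))$. Then the set of commutator
sequences of the congruence preserving expansions of $\ab{A}$ contains a
chain of order type $\omega^d$, and its height is less than
$\omega^{d+1}$.
\end{thm}
This applies to every finite nilpotent group. For $d \ge 1$, it
strengthens the existence of infinitely many expansions proved in
\cite{AH}. Theorems~\ref{thm:distr} and~\ref{thm:snp} will be proved in
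Section~\ref{sec:alg}, where we also answer a question on polynomial
equivalence from \cite{AM13}.

\section{Preliminaries on ordered sets and splitting}
From now on, $\ob{L}$ is a finite lattice with at least two elements; the
one element case is trivial. We write $J$ for its set of join irreducible
elements, where $0 \notin J$. The \emph{depth} $\dep(\gamma)$ of
$\gamma \in \ob{L}$ is the largest length of a chain in
$\Int{\gamma}{1}$. For an atom $\epsi$, let
\[
 \delta_\epsi := \epsi \vee \bigvee \{\alpha \in \ob{L} \mid
 \alpha \not\ge \epsi\}.
\]

\begin{lem} \label{lem:inv}
With $\epsi$ ranging over the atoms of $\ob{L}$, we have
$d(\ob{L}) = \max_\epsi \dep(\delta_\epsi)$ and
$r(\ob{L}) = \max_\epsi |J \setminus \Int{0}{\delta_\epsi}|$.
Furthermore, $d(\ob{L}) \le s(\ob{L}) \le r(\ob{L})$, and the three
numbers are equal if $\ob{L}$ is distributive.
\end{lem}
\emph{Proof:}
The second entry of a strong splitting pair can be replaced with any atom
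below it. For an atom $\epsi$, the pair $(\delta,\epsi)$ is a strong
splitting pair if and only if $\delta_\epsi \le \delta < 1$. This gives
the two formulas.

Each step of a splitting chain contributes a cover, and different steps
contribute different covers. Hence $d(\ob{L}) \le s(\ob{L})$. For a cover
$\pi$ with $\gamma_{i-1} \prec \pi \le \gamma_i$, choose $\rho \in J$
with $\rho \le \pi$ and $\rho \not\le \gamma_{i-1}$. Then $i$ is the
least index with $\rho \le \gamma_i$, and $\pi = \rho \vee \gamma_{i-1}$.
So $\rho$ determines $\pi$, and $s(\ob{L}) \le r(\ob{L})$. If $\ob{L}$ is
distributive, then it is isomorphic to the lattice of downward closed
subsets of $J$, and hence
$\dep(\delta) = |J \setminus \Int{0}{\delta}|$ for all $\delta$. \qed

We will use the following result, which does not require modularity.
\begin{thm}[{\cite[Theorem~2.2]{AM13}}] \label{thm:wpo}
For every finite lattice, the set $S$ is at most countable, and all
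descending chains and all antichains of $(S,\sqsubseteq)$ are finite.
\end{thm}
Consequently, every subset of $S$ has finitely many minimal elements, and
by Ramsey's theorem, every infinite subset contains an infinite ascending
chain.

The height of an ordered set $P$ is the least ordinal into which $P$ has
a strictly increasing map. In particular, height does not increase when
we pass to a subset.
\begin{lem} \label{lem:fibres}
Let $P$ be an ordered set with the descending chain condition, and let
$\varphi$ be an order preserving map from $P$ onto an ordered set with
$q \in \N$ elements. If all fibres of $\varphi$ have height at most
$\eta$, then $\hgt(P) \le \eta \cdot q$.
\end{lem}
\emph{Proof:}
Number the fibres $P_0,\ldots,P_{q-1}$ along a linear extension of the
image. Sending an element of rank $\zeta$ in $P_i$ to
$\eta \cdot i + \zeta$ defines a strictly increasing map. \qed

\begin{lem} \label{lem:box}
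The number of downward closed subsets of $\{0,\ldots,n\}^t$ is at most
$n+2$ if $t \le 1$, and at most $4^{(n+1)^{t-1}}$ if $t \ge 2$.
\end{lem}
\emph{Proof:}
The case $t \le 1$ is clear. For $t = 2$, such a set is determined by its
boundary, a monotone lattice path with $2n+2$ steps. For $t > 2$, apply
this to $(n+1)^{t-2}$ parallel planes. \qed

\section{Bounds for admissible sequences} \label{sec:seq}
By a \emph{word}, we mean an element of the free commutative monoid over
the set $\ob{L}$. Because of (HC4), we may view $F = (f_n)_{n \in \N}$ in
$S$ as the function on words given by
$F(\alpha_1 \cdots \alpha_n) := f_n(\alpha_1,\ldots,\alpha_n)$, with
value $1$ at the empty word. Then $F(uv) \le F(u)$ and
$F(u\alpha) \le \alpha$ for all words $u,v$ and all $\alpha \in \ob{L}$,
and the map $\alpha \mapsto F(u\alpha)$ preserves joins. We write $a$ for
the number of atoms of $\ob{L}$, and $d$ for $d(\ob{L})$.

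We start with the upper bounds. The first lemma is a form of the finite
representation from \cite{AM22}.

\begin{lem} \label{lem:dickson}
For each $F \in S$, there is $N \in \N$ with the following properties.
\begin{enumerate}
\item \label{it:d1} $F(u\alpha) = F(u)$ whenever $\alpha$ occurs at least
$N$ times in $u$.
\item \label{it:d2} If $G \in S$ agrees with $F$ on all words of length
at most $N$, then $G \sqsubseteq F$.
\end{enumerate}
\end{lem}
\emph{Proof:}
By Dickson's Lemma, each of the sets
$R_\beta := \{v \mid F(v) \le \beta\}$ has finitely many minimal elements
with respect to divisibility. Let $N$ bound the lengths of all these
words. For~\eqref{it:d1}, choose a minimal $v \in R_{F(u\alpha)}$ that
divides $u\alpha$. Then $v$ divides $u$, and so
$F(u) \le F(v) \le F(u\alpha) \le F(u)$. For~\eqref{it:d2}, let $u$ be
any word, and choose a minimal $v \in R_{F(u)}$ that divides $u$. Then
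$G(u) \le G(v) = F(v) \le F(u)$. \qed

We call a word $u$ \emph{saturated} if for every atom $\epsi$, some
letter $\alpha \le \delta_\epsi$ occurs more than $2a$ times in $u$. Let
$E(F)$ be the set of atoms $\epsi$ with $F(\epsi^2) = \epsi$. The next
lemma extends the argument that \cite[Lemma~4.3]{AM13} uses for lattices
that do not split.

\begin{lem} \label{lem:sat}
Let $F \in S$, and let $u$ be a saturated word. Then
\[
 F(u) = \bigvee \{\epsi \in E(F) \mid \epsi \text{ lies below every
 letter of } u\}.
\]
\end{lem}
\emph{Proof:}
Let $\epsi \in E(F)$. By (HC8),
$F(\epsi^{n+1}) \ge F(\epsi^{n-1} F(\epsi^2)) = F(\epsi^n)$, and hence
$F(\epsi^n) = \epsi$ for all $n \ge 2$. Together with (HC2), this
proves~$\ge$.

For the converse, we choose for each atom $\epsi$ a letter below
$\delta_\epsi$ that occurs more than $2a$ times in $u$, and we delete two
of its occurrences. Every letter of $u$ still occurs in the remaining
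word $u'$, and $F(u) \le F(u' \prod_\epsi \delta_\epsi^2)$. By (HC7) and
the definition of $\delta_\epsi$, the right hand side is a join of
elements
\[
 \tau = F\Bigl(u' \prod_\epsi \alpha_\epsi \beta_\epsi\Bigr),
\]
where each of $\alpha_\epsi, \beta_\epsi$ is either equal to $\epsi$ or
not above $\epsi$. Suppose $\tau > 0$, and let $\epsi$ be an atom below
$\tau$. By (HC1), $\epsi$ lies below $\alpha_\epsi$, $\beta_\epsi$, and
all letters of $u$. Thus $\alpha_\epsi = \beta_\epsi = \epsi$, and
$\epsi \le \tau \le F(\epsi^2) \le \epsi$. So $\tau = \epsi$ is one of
the joinands in the statement. \qed

For $X \subseteq \ob{L}$, let $w_X := \prod_{\alpha \in X} \alpha$. For
$F \in S$ and a word $u$, let $F_X(u)$ be the eventual value of the
decreasing sequence $(F(u\,w_X^k))_{k \in \N}$. For $\gamma \in \ob{L}$,
we define
\[
 F^\gamma := F_{\ob{L} \setminus \Int{0}{\gamma}}.
\]
These special limits determine all the others.

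\begin{lem} \label{lem:primes}
For all $F \in S$, all $X \subseteq \ob{L}$, and all words $u$, we have
\[
 F_X(u) = \bigvee \{F^\gamma(u) \mid \gamma \in \ob{L},\
 X \cap \Int{0}{\gamma} = \emptyset\}.
\]
\end{lem}
\emph{Proof:}
The inequality $\ge$ follows from (HC3). We prove $\le$ by induction on
the size of $Y := \ob{L} \setminus X$. If $0 \in X$, then $F_X(u) = 0$;
this includes the case $Y = \emptyset$. Otherwise, let
$\gamma := \bigvee Y$. If $X \cap \Int{0}{\gamma} = \emptyset$, then
$Y = \Int{0}{\gamma}$, and $F_X(u) = F^\gamma(u)$ is one of the joinands.
In the remaining case, there is $\alpha \in X$ with $\alpha \le \gamma$.
Every word of length $k|Y|$ over $Y$ contains some letter at least $k$
times. For large $k$, (HC2), (HC7), and (HC3) therefore give
\begin{multline*}
 F_X(u) = F(u\, w_X^k \alpha^{k|Y|}) \le F(u\, w_X^k \gamma^{k|Y|}) \\
 \le \bigvee_{\beta \in Y} F(u\, w_X^k \beta^k)
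 = \bigvee_{\beta \in Y} F_{X \cup \{\beta\}}(u).
\end{multline*}
The induction hypothesis, applied to each $X \cup \{\beta\}$, finishes
the proof. \qed

Let $W_\gamma$ be the set of words over $\Int{0}{\gamma}$. The value
$F^\gamma(u)$ does not change if we delete from $u$ the letters that are
not below $\gamma$. Hence $F^\gamma$ is determined by its restriction to
$W_\gamma$. For $k \in \N_0$, we put
\[
 \Phi_k(F) := (F^\gamma)_{\gamma \in \ob{L},\ \dep(\gamma) \ge k}.
\]
Each $\Phi_k$ preserves the pointwise order. Since $F^1 = F$, the map
$\Phi_0$ is injective.

\begin{lem} \label{lem:phi}
The maps $\Phi_k$ have the following properties.
\begin{enumerate}
\item \label{it:p1} $\Phi_d$ takes finitely many values on $S$.
\item \label{it:p2} If $F \sqsubseteq G$ and
$\Phi_{k+1}(F) = \Phi_{k+1}(G)$, then $\Phi_k$ takes finitely many values
on $\{H \in S \mid F \sqsubseteq H \sqsubseteq G\}$.
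\end{enumerate}
\end{lem}
\emph{Proof:}
\eqref{it:p1} Let $\dep(\gamma) \ge d$, let
$X := \ob{L} \setminus \Int{0}{\gamma}$, and let $u \in W_\gamma$ contain
some letter $\beta$ more than $2a$ times. Consider an atom $\epsi$. If
$\delta_\epsi \not\le \gamma$, then $\delta_\epsi \in X$. If
$\delta_\epsi \le \gamma$, then $\dep(\delta_\epsi) \le d \le
\dep(\gamma)$ forces $\delta_\epsi = \gamma$, and so
$\beta \le \delta_\epsi$. Hence $u\,w_X^j$ is saturated for all $j > 2a$,
and by Lemma~\ref{lem:sat}, $F^\gamma(u)$ is determined by $E(F)$. Only
finitely many words contain no letter more than $2a$ times. Thus there
are finitely many possibilities for $F^\gamma$.

\eqref{it:p2} Choose $N$ such that
Lemma~\ref{lem:dickson}\eqref{it:d1} holds for both $F$ and $G$. Let
$\dep(\gamma) \ge k$, let $X := \ob{L} \setminus \Int{0}{\gamma}$, and
let $u \in W_\gamma$ contain some letter $\beta$ at least $N$ times. Then
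Lemma~\ref{lem:primes} yields
\[
 F^\gamma(u) = F_{X \cup \{\beta\}}(u) =
 \bigvee \{F^{\gamma'}(u) \mid \gamma' \le \gamma,\
 \beta \not\le \gamma'\},
\]
and the same holds for $G$. Every $\gamma'$ in this join satisfies
$\gamma' < \gamma$, and hence $\dep(\gamma') \ge k+1$. Therefore
$F^\gamma(u) = G^\gamma(u)$. For $H$ between $F$ and $G$, it follows that
$H^\gamma$ agrees with $F^\gamma$ on $W_\gamma$ outside a finite set that
does not depend on $H$. \qed

\begin{lem} \label{lem:upper}
We have $\hgt(S) < \omega^{d+1}$ and $\cb(S) < \omega^d$. If $d = 0$,
then $S$ is finite.
\end{lem}
\emph{Proof:}
The last assertion follows from Lemma~\ref{lem:phi}\eqref{it:p1} because
$\Phi_0$ is injective.

We show by induction on $k$ that every fibre of $\Phi_k$ has height at
most $\omega^k$. For $k = 0$, the fibres are singletons. Now let $T$ be a
fibre of $\Phi_{k+1}$, let $G \in T$, and let
$T_G := \{H \in T \mid H \sqsubseteq G\}$. By Theorem~\ref{thm:wpo}, each
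element of $T_G$ lies above one of the finitely many minimal elements of
$T_G$. So by Lemma~\ref{lem:phi}\eqref{it:p2}, $\Phi_k$ takes finitely
many values on $T_G$. Lemma~\ref{lem:fibres} and the induction hypothesis
give $\hgt(T_G) < \omega^{k+1}$. Thus every element of $T$ has rank less
than $\omega^{k+1}$ in $T$, which completes the induction. Applying
Lemma~\ref{lem:fibres} to $\Phi_d$, we obtain $\hgt(S) < \omega^{d+1}$.

Next, we show by induction on $\eta$ that $\rk(F) \ge \omega \cdot \eta$
for all $F \in S^{(\eta)}$. Only the successor step needs an argument.
Let $F \in S^{(\eta+1)}$. By Lemma~\ref{lem:dickson}\eqref{it:d2}, some
neighbourhood of $F$ consists of sequences below $F$. It contains
infinitely many elements of $S^{(\eta)}$, and hence an infinite ascending
chain of them. All its members have rank at least $\omega \cdot \eta$,
and so $\rk(F) \ge \omega \cdot \eta + \omega$. We conclude that
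$\omega \cdot \cb(S) < \omega^{d+1} = \omega \cdot \omega^d$, which
implies $\cb(S) < \omega^d$. \qed

For the lower bounds, we generalize the construction from the proof of
\cite[Theorem~4.5]{AM13}. Let $\gamma_0 < \cdots < \gamma_k = 1$ be a
splitting chain with strong splitting pair $(\gamma_0,\epsi)$. For
$\alpha \in \ob{L}$, let $\lambda(\alpha)$ be the least $i$ with
$\alpha \le \gamma_i$. Let $W^+$ be the set of words of length at least
two that have no letter below $\gamma_0$. For $T \subseteq W^+$, we
define the sequence $F[T]$ as follows: its unary operation is the
identity, and at a word $u$ of length at least two, it has the value
$\epsi$ if $u \in T$, and $0$ otherwise.

\begin{lem} \label{lem:constr}
The sequence $F[T]$ is admissible if $T$ satisfies the following
conditions.
\begin{enumerate}
\item[(a)] If $u\alpha \in T$ and $u$ has length at least two, then
$u \in T$.
\item[(b)] For every nonempty word $u$ with no letter below $\gamma_0$,
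the set $Z(u) := \{\alpha \in \ob{L} \mid u\alpha \notin T\}$ is of the
form $\Int{0}{\beta}$.
\end{enumerate}
\end{lem}
\emph{Proof:}
All letters of a word in $T$ lie above $\epsi$, which gives (HC1).
Property (HC3) follows from (a) and (HC1), and (HC4) holds by definition.
If $u$ has a letter below $\gamma_0$, then $Z(u) = \ob{L}$. So for every
nonempty $u$, a join lies in $Z(u)$ if and only if all joinands do. This
gives (HC7) and (HC2). In (HC8), both sides are equal if the inner or the
outer operation is unary. Otherwise the inner value lies below
$\epsi \le \gamma_0$, and hence the left hand side is $0$. \qed

\emph{Proof of Theorem~\ref{thm:main}:}
By Theorem~\ref{thm:wpo} and Lemma~\ref{lem:upper}, it remains to find a
chain of type $\omega^d$ and to prove the lower bound
in~\eqref{it:cb}. The sequence of zero operations is admissible, so we
may assume $d \ge 1$.

Fix a splitting chain of length $d$. For $u \in W^+$, let $z_i(u)$ be the
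number of letters of $u$ below $\gamma_i$, counted with multiplicity, and
let $z(u) := (z_1(u),\ldots,z_d(u))$. Using words over
$\{\gamma_1,\ldots,\gamma_d\}$, we see that $z$ maps $W^+$ onto
\[
 Q := \{(z_1,\ldots,z_d) \in \N_0^d \mid z_1 \le \cdots \le z_d,\
 z_d \ge 2\}.
\]
Let $D$ be a downward closed subset of $Q$ with respect to the
componentwise order. Then $T := z^{-1}(D)$ satisfies (a). For $u$ as in
(b) and $\alpha \not\le \gamma_0$, the vector $z(u\alpha)$ depends only
on $u$ and $\lambda(\alpha)$, and it decreases as $\lambda(\alpha)$
increases. Hence $Z(u) = \Int{0}{\gamma_i}$ for some $i$, and (b) holds.
So $G_D := F[z^{-1}(D)]$ is admissible. The map $D \mapsto G_D$ is
injective and order preserving. If $D$ is the union of
$D_1 \subseteq D_2 \subseteq \cdots$, then $G_{D_n}$ converges to $G_D$.

The map $(z_1,\ldots,z_d) \mapsto (z_1, z_2 - z_1,\ldots,z_d - z_{d-1})$
is an isomorphism of lexicographic orders from $Q$ onto a cofinite subset
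of $\N_0^d$. Thus the lexicographic order on $Q$ has type $\omega^d$. For
$\eta \le \omega^d$, let $\Lambda_\eta$ be its initial segment of type
$\eta$. These sets are downward closed in the componentwise order. Hence
the $G_{\Lambda_\eta}$ with $\eta < \omega^d$ form a chain of type
$\omega^d$. This proves~\eqref{it:card} and~\eqref{it:height}.

For~\eqref{it:cb}, we show by induction on $\eta \le \omega^{d-1}$ that
\[
 G_{\Lambda_{\omega \cdot \eta} \cup K} \in S^{(\eta)}
 \quad\text{for every finite downward closed } K \subseteq Q.
\]
This is trivial for $\eta = 0$. For the successor step, let
$D := \Lambda_{\omega \cdot \eta + \omega} \cup K$ and
$D_n := \Lambda_{\omega \cdot \eta + n} \cup K$. Finite subsets of $Q$
have finite downward closures, so
$D_n = \Lambda_{\omega \cdot \eta} \cup K_n$ for a finite downward closed
set $K_n$. Therefore the $G_{D_n}$ lie in $S^{(\eta)}$ and differ from
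$G_D$. They converge to $G_D$, and hence $G_D \in S^{(\eta+1)}$. If
$\eta$ is the supremum of $\eta_1 < \eta_2 < \cdots$, then
$G_{\Lambda_{\omega \cdot \eta} \cup K}$ is the limit of the sequences
$G_{\Lambda_{\omega \cdot \eta_n} \cup K} \in S^{(\eta_n)}$. The sets
$S^{(\eta_n)}$ are closed and decreasing, so the limit lies in their
intersection $S^{(\eta)}$. \qed

\emph{Proof of Theorem~\ref{thm:growth}:}
The assertion on distributive lattices is part of Lemma~\ref{lem:inv}.
Let $r := r(\ob{L})$ and $s := s(\ob{L})$.

For the upper bound, we note that by (HC1) and (HC7), $(f_1,\ldots,f_n)$
is determined by the values of $F$ at the words over $J$ of length at
most $n$. At saturated words, these values are determined by $E(F)$, for
which there are at most $2^a$ choices. For every other word $u$ over $J$,
there is an atom $\epsi$ such that $u = u_0 u_1$, where
$u_0 \in W_{\delta_\epsi}$ contains each letter at most $2a$ times, and
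$u_1$ is a word over $J \setminus \Int{0}{\delta_\epsi}$. The number of
such pairs $(\epsi,u_0)$ is finite and independent of $n$. For a fixed
pair, we identify $u_1$ with its exponent vector in $\{0,\ldots,n\}^t$,
where $t = |J \setminus \Int{0}{\delta_\epsi}| \le r$. On this set, the
function $u_1 \mapsto F(u_0u_1)$ is determined by the $|\ob{L}|$ downward
closed sets $\{u_1 \mid F(u_0u_1) \not\le \beta\}$. Now
Lemma~\ref{lem:box} gives $\log \nu_n(\ob{L}) = O(g_r(n))$.

For the lower bound, fix a splitting chain
$\gamma_0 < \cdots < \gamma_k$ whose set $P$ of covers has $s$ elements.
For each $j \in \{1,\ldots,n\}$, the set of words in $W^+$ of length at
most $j$ satisfies (a) and (b). Hence $\nu_n(\ob{L}) \ge n$, which
settles the case $s = 1$.

Now let $s \ge 2$. For $\alpha \not\le \gamma_0$, we define
\[
 \wt(\alpha) := k + 1 - \lambda(\alpha) \in \{1,\ldots,k\}, \qquad
 \alpha^* := \alpha \vee \gamma_{\lambda(\alpha)-1}.
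\]
We extend the weight $\wt$ additively to words, and we apply ${}^*$
letter by letter. Then $\wt(u^*) = \wt(u)$, and $\pi^* = \pi$ for all
$\pi \in P$. Let $b := \lfloor n/(2ks) \rfloor$. The $b^s$ words
$\prod_{\pi \in P} \pi^{2m_\pi}$ with $1 \le m_\pi \le b$ have length and
weight at most $n$. So there is a set $H_0$ of at least $b^s/n$ of them
that have the same weight $t$. For $H \subseteq H_0$, let
\[
 T_H := \{u \in W^+ \mid \wt(u) \le t \text{ and } u^* \notin H\}.
\]
Deleting a letter from a word in $T_H$ gives a word of weight less than
$t$, and hence (a) holds.

To prove (b), let $u$ be as in that condition, and put
$i := k + 1 - t + \wt(u)$. For $\alpha \not\le \gamma_0$, we have
$\wt(u\alpha) = t + i - \lambda(\alpha)$. Thus $Z(u) = \ob{L}$ if
$i > k$, and $Z(u) = \Int{0}{\gamma_0}$ if $i < 1$. In the remaining
case,
\[
 Z(u) = \Int{0}{\gamma_{i-1}} \cup
 \{\alpha \mid \lambda(\alpha) = i,\ u^*\alpha^* \in H\}.
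\]
Suppose that the second set is not empty. All exponents of a word in $H$
are even. Hence exactly one letter $\pi$ has an odd exponent in $u^*$,
and $u^*\alpha^* \in H$ holds if and only if $\alpha^* = \pi$. We have
$\pi \in P$ and $\lambda(\pi) = i$, and so $\gamma_{i-1} \prec \pi$. The
second set is therefore $\Int{0}{\pi} \setminus \Int{0}{\gamma_{i-1}}$,
and $Z(u) = \Int{0}{\pi}$.

Thus every $F[T_H]$ is admissible. It vanishes at $u \in H_0$ if and only
if $u \in H$. Hence $\log_2 \nu_n(\ob{L}) \ge b^s/n$, which is of order
$n^{s-1}$. \qed

\section{Commutator sequences of algebras} \label{sec:alg}
A function $c : A^n \to A$ is \emph{absorbing at}
$(a_1,\ldots,a_n)$ \emph{with value} $z$ if $c(x_1,\ldots,x_n) = z$
whenever $x_j = a_j$ for some $j$. We compute commutators from the
following description.

\begin{lem}[{\cite[Lemma~6.9]{AM10}}] \label{lem:abs}
In an algebra with a Mal'cev term, $[\alpha_1,\ldots,\alpha_n]$ is the
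congruence generated by the pairs
$(c(a_1,\ldots,a_n), c(b_1,\ldots,b_n))$, where $(a_j,b_j) \in \alpha_j$
for all $j$, and $c$ is a polynomial that is absorbing at
$(a_1,\ldots,a_n)$.
\end{lem}
In an expanded group, translations allow us to assume that $c$ is
absorbing at $(0,\ldots,0)$ with value $0$. As in the examples of
\cite{Bu}, we will produce commutators by adding multilinear operations.

\emph{Proof of Theorem~\ref{thm:distr}:}
Let $M$ be the $\ob{F}_2$-vector space with basis $(e_\rho)_{\rho \in J}$,
and write $x(\rho)$ for the coordinates of $x \in M$. Let $\ab{M}$ be $M$
as a module over the ring generated by the maps
$x \mapsto x(\rho)\, e_\pi$ with $\pi \le \rho$ in $J$. Its submodules
are the spans of the downward closed subsets of $J$. Since $\ob{L}$ is
distributive, $\alpha \mapsto M_\alpha := \langle e_\rho \mid
\rho \le \alpha \rangle$ is an isomorphism from $\ob{L}$ onto the
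submodule lattice. The commutator sequence of every congruence preserving
expansion is admissible and starts with the identity.

Conversely, let $F$ be admissible with $f_1 = \id$. We expand $\ab{M}$ by
all operations
\begin{equation} \label{eq:ops}
 (x_1,\ldots,x_n) \mapsto x_1(\rho_1) \cdots x_n(\rho_n)\, e_\pi,
\end{equation}
where $n \in \N$ and $\pi, \rho_1,\ldots,\rho_n \in J$ satisfy
$\pi \le F(\rho_1 \cdots \rho_n)$. For $n = 1$, these are the generators
of the ring. The operations are multilinear, and by (HC1), their value
lies in $M_\alpha$ if one argument does. So the expansion is congruence
preserving.

The \emph{type} of a monomial $x_{j_1}(\rho_1) \cdots x_{j_l}(\rho_l)$ is
the word $\rho_1 \cdots \rho_l$. We claim that for every polynomial $c$
and every $\pi \in J$, the $\pi$-coordinate of $c$ is a sum of monomials
whose types $u$ satisfy $\pi \le F(u)$. This holds for constants, it
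holds for projections because $f_1 = \id$, and it is preserved by sums.
Applying~\eqref{eq:ops} to functions with this property yields monomials
of types $u_1 \cdots u_n$ with $\rho_j \le F(u_j)$. Using (HC8) for the
nonempty words $u_j$ and (HC3) for the empty ones, we get
\[
 \pi \le f_n(F(u_1),\ldots,F(u_n)) \le F(u_1 \cdots u_n).
\]
This proves the claim.

Now let $c$ be an $n$-ary polynomial that is absorbing at $(0,\ldots,0)$
with value $0$. By inclusion and exclusion, $c$ does not change if we
omit all monomials that do not involve every argument. Let
$b_j \in M_{\alpha_j}$, and suppose that the $\pi$-coordinate of
$c(b_1,\ldots,b_n)$ is not $0$. Then one of the remaining monomials
contains, for each $j$, a factor $x_j(\rho_j)$ with
$\rho_j \le \alpha_j$. By the claim, (HC3), and (HC2), we have
$\pi \le F(\alpha_1 \cdots \alpha_n)$. Hence
$[\alpha_1,\ldots,\alpha_n] \le F(\alpha_1 \cdots \alpha_n)$.

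For the other inequality, let $\pi \in J$ lie below
$F(\alpha_1 \cdots \alpha_n)$. In a distributive lattice, $\pi$ is join
prime. So by (HC7), there are $\rho_j \le \alpha_j$ in $J$ with
$\pi \le F(\rho_1 \cdots \rho_n)$. The absorbing
operation~\eqref{eq:ops} maps $(e_{\rho_1},\ldots,e_{\rho_n})$ to
$e_\pi$, and thus $\pi \le [\alpha_1,\ldots,\alpha_n]$. \qed

For Theorem~\ref{thm:snp}, we need two facts. First, a finite
supernilpotent algebra of finite type with a Mal'cev term is nilpotent
and a direct product of algebras of prime power order
\cite[Corollary~6.15 and Lemma~7.6]{AM10}, cf.\ \cite{Ke}.

Second, let $\epsi$ be an atom in the congruence lattice of a finite
nilpotent algebra $\ab{A}$ with a Mal'cev term $m$. Then $\epsi$ is
central. By the description of central extensions in
\cite[Chapter~7]{FM}, there is an abelian group $U$ with a free action
$(t,x) \mapsto t + x$ on $A$ whose orbits are the $\epsi$-classes, such
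that every polynomial $f$ satisfies
\begin{equation} \label{eq:central}
 f(t_1 + x_1,\ldots,t_n + x_n) =
 \Bigl(\sum_{j=1}^n \sigma_j(t_j)\Bigr) + f(x_1,\ldots,x_n)
\end{equation}
with endomorphisms $\sigma_j$ of $U$ that depend only on $f$. For
$f = m$, these are $\id$, $-\id$, $\id$. If a prime $p$ divides $|U|$,
then by~\eqref{eq:central}, the orbits of $pU$ form a congruence strictly
below $\epsi$. Hence $U$ is a vector space over $\ob{F}_p$. We will use
these groups to introduce coordinates along a central series, cf.\
\cite{Ai19}.

\emph{Proof of Theorem~\ref{thm:snp}:}
The upper bound follows from Theorem~\ref{thm:main}. For constructing the
chain, we may assume $d \ge 1$. We fix a splitting chain
$\gamma_0 \prec \cdots \prec \gamma_d = 1$ and an atom $\epsi$ such that
$(\gamma_0,\epsi)$ is a strong splitting pair. Let $U$ and $p$ belong to
$\epsi$ as above, and let $U_i$ be the group that belongs to the atom
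$\gamma_i/\gamma_{i-1}$ of $\Con(\ab{A}/\gamma_{i-1})$.

We first show that each $U_i$ is a $p$-group. Write
$\ab{A} \cong \ab{A}' \times \ab{A}''$, where $|A'|$ is a power of $p$
and $|A''|$ is prime to $p$. The kernel $\theta$ of the projection onto
$\ab{A}'$ has classes of size $|A''|$, and these cannot be unions of
$\epsi$-classes. Thus $\theta \not\ge \epsi$, and so
$\theta \le \gamma_0$. Applying the second fact along a maximal chain
from $\theta$ to $1$ through $\gamma_0,\ldots,\gamma_d$, we see that each
$|U_i|$ divides $|A'|$.

We choose a representative of each $U_i$-orbit on $A/\gamma_{i-1}$. For
$x \in A$, let $\varphi_i(x)$ be the element of $U_i$ that moves one of
these representatives to $x/\gamma_{i-1}$. Then
$(\varphi_{i+1},\ldots,\varphi_d)$ induces a bijection from $A/\gamma_i$
onto $U_{i+1} \times \cdots \times U_d$. We fix a basis of each $U_i$ and
call the $\ob{F}_p$-coordinates of $\varphi_i(x)$ the coordinates of
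\emph{level}~$i$ of $x$. By~\eqref{eq:central} for
$\ab{A}/\gamma_{i-1}$, every polynomial $f$ of $\ab{A}$ has the
following property:
\begin{quote}
$(*)$ Each coordinate of level $i$ of $f(x_1,\ldots,x_n)$ is a linear
form in the coordinates of level $i$ of the $x_j$, plus a function of
their coordinates of levels greater than $i$.
\end{quote}

Every function $g : A^n \to U$ that factors through $(A/\gamma_0)^n$ is
given by a unique polynomial in the coordinates of its arguments, with
coefficients in $U$ and exponents less than $p$. The \emph{degree} of a
monomial is the vector in $\N_0^d$ whose $i$-th entry is the sum of the
exponents of its variables of level $i$. We compare degrees
lexicographically. For $\kappa \in \N_0^d$, let $C_\kappa$ be the set of
such functions $g$, of any arity, all of whose monomials have degree at
most $\kappa$.

The set $C_\kappa$ is closed under sums and under endomorphisms of $U$.
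It is also closed under substituting polynomials of $\ab{A}$ for the
arguments. Indeed, by $(*)$, each variable is then replaced with a linear
combination of monomials of no larger degree. The lexicographic order is
compatible with addition, and reducing exponents by $y^p = y$ lowers the
degree.

Fix $o \in A$, and let $\ab{B}_\kappa$ be the expansion of $\ab{A}$ by
all operations $\mathbf{x} \mapsto g(\mathbf{x}) + o$ with
$g \in C_\kappa$. These operations factor through $\gamma_0$ and map into
one $\epsi$-class. Since every congruence lies below $\gamma_0$ or above
$\epsi$, the expansion is congruence preserving. By induction on terms,
using~\eqref{eq:central}, $\epsi \le \gamma_0$, and the closure
properties of $C_\kappa$, every polynomial of $\ab{B}_\kappa$ has the
form $g + f$ with $g \in C_\kappa$ and $f \in \Pol(\ab{A})$.

Choose $n_0 \ge 2$ such that the $n_0$-ary commutator of $\ab{A}$
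vanishes. The vectors $\kappa$ whose entries have sum at least $n_0$ form
a chain of type $\omega^d$. By Lemma~\ref{lem:abs}, the commutator
sequence of $\ab{B}_\kappa$ increases with $\kappa$, and it remains to
show that it increases strictly on this chain. So let $\kappa$ have sum
$n \ge n_0$, and let $i(1),\ldots,i(n)$ be a list in which each $i$
occurs $\kappa_i$ times. We prove that
$[\gamma_{i(1)},\ldots,\gamma_{i(n)}]$ is nonzero in $\ab{B}_\kappa$ and
zero in $\ab{B}_\mu$ for all $\mu < \kappa$.

For each $i$, choose a coordinate $y_i$ of level $i$, and let
$0 \neq t \in U$. Let $a_j \in A$ have all coordinates $0$. Let
$b_j \in A$ satisfy $y_{i(j)}(b_j) = 1$ and have all other coordinates
$0$. Then $(a_j,b_j) \in \gamma_{i(j)}$. The operation
$\mathbf{x} \mapsto \bigl(\prod_j y_{i(j)}(x_j)\bigr)\, t + o$ of
$\ab{B}_\kappa$ is absorbing at $(a_1,\ldots,a_n)$ with value $o$, and it
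maps $(b_1,\ldots,b_n)$ to $t + o \neq o$. Hence the commutator is
nonzero in $\ab{B}_\kappa$.

Now let $\mu < \kappa$, let $\mathbf{a}, \mathbf{b} \in A^n$ be any
tuples with $(a_j,b_j) \in \gamma_{i(j)}$ for all $j$, and let
$c = g + f$ be a polynomial of $\ab{B}_\mu$ that is absorbing at
$\mathbf{a}$ with value $z$. We have to show $c(\mathbf{b}) = z$. We
write $\mathbf{x}^{j}$ for $\mathbf{x}$ with its $j$-th entry replaced by
$a_j$. For $h : A^n \to A$ and $h' : A^n \to U$, we define
\[
 D_j h(\mathbf{x}) := m(h(\mathbf{x}), h(\mathbf{x}^{j}), z), \qquad
 \Delta_j h'(\mathbf{x}) := h'(\mathbf{x}) - h'(\mathbf{x}^{j}).
\]
Let $D := D_1 \cdots D_n$ and $\Delta := \Delta_1 \cdots \Delta_n$. Then
$Dc = c$, and~\eqref{eq:central} gives $D(h' + z) = \Delta h' + z$.

The polynomial $Df$ of $\ab{A}$ is absorbing at $\mathbf{a}$ with value
$z$. Since $n \ge n_0$, it is constant by Lemma~\ref{lem:abs}. Modulo
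$\epsi$, we thus have $f \equiv c = Dc \equiv Df = z$. Hence $f = f' + z$
for some $f' : A^n \to U$, and $Df = z$ means $\Delta f' = 0$. It follows
that
\[
 c = Dc = \Delta(g + f') + z = \Delta g + z.
\]
A monomial that contains, for every $j$, a coordinate of $x_j$ of level
at most $i(j)$ has degree at least $\kappa$. So for each monomial of $g$,
there is a $j$ such that the monomial involves $x_j$ only through levels
greater than $i(j)$. On these levels, $a_j$ and $b_j$ have the same
coordinates. Therefore $\Delta g(\mathbf{b}) = 0$, and
$c(\mathbf{b}) = z$. \qed

Finally, the introduction of \cite{AM13} asks whether the commutator
sequence and the ternary polynomials together determine a finite Mal'cev
algebra up to polynomial equivalence. A similar use of degrees shows that
they do not.

\begin{pro}
For every $k \in \N$, there are two expansions of a group of order $16$
that have the same congruences, the same commutator sequence, and the
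same $k$-ary polynomials, but are not polynomially equivalent.
\end{pro}
\emph{Proof:}
Let $K := \ob{F}_4$ and $\ell := 2k+1$. Every function $K^n \to K$ is a
unique linear combination of the monomials
$\prod_{i \in I} x_i \prod_{i \in I'} x_i^2$ with
$I, I' \subseteq \{1,\ldots,n\}$. We call $|I| + |I'|$ the \emph{size} of
this monomial. Let $C_1$ be spanned, in each arity, by the monomials of
size at most $\ell$. Let $C_2$ be spanned by the monomials of size less
than $\ell$ and those of size $\ell$ with $I' = \emptyset$. Squaring is
additive, and the reductions $x \cdot x = x^2$ and $x^2 \cdot x^2 = x$
lower the number of factors. Hence $C_1$ and $C_2$ are closed under
substituting $K$-affine functions for the variables.

For $e \in \{1,2\}$, it follows that the operations
\[
 ((x_1,y_1),\ldots,(x_n,y_n)) \mapsto
 \Bigl(b + \sum_j a_j x_j,\ g(x_1,\ldots,x_n) + \sum_j a_j y_j\Bigr)
\]
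with $a_j, b \in K$ and $g \in C_e$ form a clone on $K \times K$ that
contains addition and all constants. Let $\ab{A}_e$ be the algebra with
these operations. They include the scalar multiplications and
$(x,y) \mapsto (0,x)$. So the congruences of $\ab{A}_e$ are $0$, $1$, and
the kernel $\epsi$ of the first projection.

Let $n \ge 2$. An $n$-ary operation of $\ab{A}_e$ is absorbing at
$(0,\ldots,0)$ with value $0$ if and only if $b$ and all $a_j$ are $0$
and every monomial of $g$ involves all $n$ variables. For $n > \ell$,
this forces $g = 0$. For $n \le \ell$, we may take $g = x_1 \cdots x_n$.
In both algebras, $[\alpha_1,\ldots,\alpha_n]$ is therefore $\epsi$ if
$n \le \ell$ and all $\alpha_j$ are $1$, and it is $0$ otherwise.
Monomials in $k$ variables have size at most $2k < \ell$, and so
$\Pol_k(\ab{A}_1) = \Pol_k(\ab{A}_2)$. However,
$(0, x_1^2 \cdots x_\ell^2)$ is a polynomial of $\ab{A}_1$ and not of
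$\ab{A}_2$. \qed

\begin{thebibliography}{AM22}

\bibitem[AH19]{AH}
E.~Aichinger and G.~Horv\'ath, \emph{Congruence preserving expansions of
nilpotent algebras}, arXiv:1903.07148.

\bibitem[Aic18]{Ai18}
E.~Aichinger, \emph{Congruence lattices forcing nilpotency}, J. Algebra
Appl. \textbf{17} (2018), no.~2, 1850033.

\bibitem[Aic19]{Ai19}
E.~Aichinger, \emph{Bounding the free spectrum of nilpotent algebras of
prime power order}, Israel J. Math. \textbf{230} (2019);
arXiv:1805.01796.

\bibitem[AM10]{AM10}
E.~Aichinger and N.~Mudrinski, \emph{Some applications of higher
commutators in Mal'cev algebras}, Algebra Universalis \textbf{63} (2010),
367--403.

\bibitem[AM13]{AM13}
E.~Aichinger and N.~Mudrinski, \emph{Sequences of commutator operations},
Order \textbf{30} (2013), 859--867. Statements are numbered as in
arXiv:1205.3297.

\bibitem[AM22]{AM22}
E.~Aichinger and N.~Mudrinski, \emph{Finite representation of commutator
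sequences}, arXiv:2203.09411.

\bibitem[Bul01]{Bu}
A.~Bulatov, \emph{On the number of finite Mal'tsev algebras},
Contributions to General Algebra 13, Heyn, Klagenfurt, 2001, pp.~41--54.

\bibitem[Cor09]{Co}
Y.~Cornulier, \emph{The space of finitely generated rings},
arXiv:0904.4216.

\bibitem[FM87]{FM}
R.~Freese and R.~McKenzie, \emph{Commutator theory for congruence modular
varieties}, London Math. Soc. Lecture Note Ser., vol.~125, Cambridge
University Press, 1987.

\bibitem[Gul73]{Gu}
T.~H. Gulliksen, \emph{A theory of length for Noetherian modules},
J. Pure Appl. Algebra \textbf{3} (1973), 159--170.

\bibitem[Kea99]{Ke}
K.~A. Kearnes, \emph{Congruence modular varieties with small free
spectra}, Algebra Universalis \textbf{42} (1999), 165--181.

\bibitem[Mud19]{Mu}
N.~Mudrinski, \emph{The largest higher commutator sequence}, Rep. Math.
Logic \textbf{54} (2019), 83--94.

\end{thebibliography}
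\end{document}
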